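# On Extrinsic Information of Codes Operating Over Arbitrary Memoryless Channels

Claude

*Autonomous unpublished manuscript*

*Abstract:* A code is designed for one memoryless channel and operates over another. For any two channels with a common finite input alphabet, we give necessary and sufficient conditions for the Extrinsic Information (EI) of every good code to vanish, and for it to be complete. The channels need not be degraded and their outputs may be continuous. For every pair of channels and every code rate, we also find the exact maximum of the information about a coded symbol which the other received symbols add to its own observation. The analogous formula gives the exact maximum of the EI when one channel is less noisy than the other or is an erasure channel. We prove that this last formula fails for general pairs. Among binary symmetric-output channels, only the binary symmetric channel has the property that all its good codes exhibit a step at capacity over the whole class.

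## I Introduction

This paper determines when the Extrinsic Information Transfer (EXIT) chart of a good code must be a step function, and how far from a step it can be otherwise.

In an iterative receiver, the decoder initially sees a channel which differs from the one for which the code was designed, and whose capacity is usually below the code rate. The iterations can start only if the decoder returns some EI under these conditions. Peleg, Sanderovich and Shamai [1] proved that a capacity achieving code returns none when the noise level is raised on the binary input Additive White Gaussian Noise (AWGN) channel, the Binary Symmetric Channel (BSC) or the Binary Erasure Channel (BEC). They argued heuristically for other channels of "incremental noisiness" and asked about general memoryless channels.

The erasure case also follows from the area property [2], generalized in [4], and the Gaussian case was also treated in [3]. The output statistics of good codes over degraded channels are studied in [5]. Linear codes designed for the BEC and used over other channels are studied in [8] and [9].

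Two works are closest to our quantitative results. Bustin and Shamai [6] found the least mean square error, at a lower signal to noise ratio, of a Gaussian channel code of given rate. Bandemer and El Gamal [7] found the least *block* mutual information at a second receiver, for any two discrete channels. Superposition codes are optimal in both. The EI is a *symbol-wise* quantity, which the block mutual information over the operating channel does not determine.

We extend the theorem of [1] to all pairs of channels, with conditions that are also necessary (Proposition 1), and to all rates, with exact bounds (Propositions 2 and 3). Our conditions are strict forms of the less noisy and more capable relations of Körner and Marton [10], the first taken at a fixed input law as in [11]. The constructions use superposition coding [12] and soft covering [15]. The converses use the standard telescoping identity of [7], [13]. The additional step is to pass through an improved or a worsened copy of the operating channel, which converts block quantities into symbol-wise ones without loss.

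Notations: I and H denote mutual information and entropy in nats, E denotes expectation, and bold letters denote vectors.

## II Models and definitions

*1. Channel model:*

The design channel W has output Y and the operating channel V has output Z. They are memoryless, have positive capacity, and share a finite input alphabet. The output alphabets are arbitrary. The mutual information of W under the input law q is $I_W(q)$, a continuous concave function. We put

$$\varphi=I_W-I_V .$$

An *auxiliary* for an input law P is a random variable U, jointly distributed with $X\sim P$, such that $U-X-(Y,Z)$ is a Markov chain. For a continuous function f of the input law, write $f[U]=Ef(P_{X|U})$. Thus $H[U]=H(X|U)$ and

$$\varphi[U]=I(X;Y|U)-I(X;Z|U).$$

Only the law of the posterior $P_{X|U}$ matters. Time sharing mixes these laws, and they form a weakly compact set. Hence every sequence of auxiliaries has a subsequence along which the input law and all the $f[U]$ converge to those of a *limit auxiliary*. By Carathéodory's theorem, U may be made finite-valued without changing P, $H[U]$, $I_W[U]$ or $I_V[U]$.

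W is *less noisy* than V if $I(U;Y)\ge I(U;Z)$ for all P and U, that is, if $\varphi$ is concave. An *erasure channel* delivers its input with a fixed probability and erases it otherwise.

*2. The good code:*

A code of length n and rate $R_n$ maps a uniform message M to a word **X**. Let $P_n$ be the average of the laws of $X_1,\dots,X_n$. A sequence of codes with $n\to\infty$ is a *(P,R) sequence* if

$$P_n\to P,\qquad R_n\to R,\qquad H(M|\mathbf Y)/n\to0 .$$

It is *good* if $R=I_W(P)$. It is *reliable* if its block error probability over W vanishes, which implies the third limit by Fano's inequality.

Every capacity achieving sequence is, along subsequences, good for a capacity achieving P. Allowing other P also covers input costs and uniformly used constellations.

*3. The Extrinsic Information:*

Let $\mathbf Z'_i$ be **Z** without $Z_i$. The EI and its *supplementary* part are

$$EI=\frac1n\sum_i I(X_i;\mathbf Z'_i),\qquad ES=\frac1n\sum_i I(X_i;\mathbf Z'_i|Z_i).$$

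ES measures the gain of optimal symbol decoding over symbol-by-symbol detection. It is the quantity in eq. (19) of [1, Part 1], averaged over i. We also need

$$h=\frac1n\sum_i H(X_i|\mathbf Z'_i),\qquad a=\frac1n\sum_i H(X_i|\mathbf Z),\qquad b=\frac1n\sum_i I(X_i;Z_i|\mathbf Z'_i),$$

so that $h=a+b$. The EI is *complete* if $h\to0$.

With T an independent uniform position and $X=X_T$, the pair $U_e=(T,\mathbf Z'_T)$ is an auxiliary for $P_n$. It satisfies $h=H(X|U_e)$, $a=H(X|Z,U_e)$ and $b=I(X;Z|U_e)$. Since conditioning on T reduces entropy,

$$EI\le H(X)-h,\qquad ES\le H(X|Z)-a. \tag{1}$$

## III EXIT chart of good codes

Fix P. Our first result characterizes both sides of the step.

***Proposition 1:*** *(a) $EI\to0$ for every good sequence if and only if*

$$I(U;Z)<I(U;Y)\quad\text{for every auxiliary for }P\text{ with }I(U;X)>0. \tag{2}$$

*The same holds if only reliable good sequences are considered.*

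*(b) The EI is complete for every good sequence if and only if*

$$I_V(q)>I_W(q)\quad\text{for every law }q\text{ on the support of }P\text{ other than a point mass}. \tag{3}$$

For the quantitative results let $0\le R\le I_W(P)$, and define two sets of auxiliaries for P:

$$\mathcal A(R)=\{U: I(X;Y|U)+I(U;Z)\ge R\},\qquad \mathcal B=\{U:\varphi[U]\ge0\}.$$

At $R=I_W(P)$ the first condition reads $I(U;Z)\ge I(U;Y)$. By the *largest limit* of a quantity we mean the maximum of its limit superior over the stated code sequences.

***Proposition 2:*** *For every W and V, the largest limit of ES over (P,R) sequences is*

$$\max_{U\in\mathcal A(R)}I(U;X|Z), \tag{4}$$

*and a reliable sequence attains it. The largest limit of b over good sequences is $\max_{U\in\mathcal B}I(X;Z|U)$.*

***Proposition 3:*** *Let $\Phi(R)=\max_{U\in\mathcal A(R)}I(U;X)$.*

*(a) Suppose that one of W, V is less noisy than the other, or that one is an erasure channel. Then the largest limit of EI over (P,R) sequences is $\Phi(R)$, and a reliable sequence attains it. The largest limit of h over good sequences is $\max_{U\in\mathcal B}H(X|U)$.*

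*(b) For any W and V, let $\eta=\sup I(U;Z)/I(U;X)$ over auxiliaries for P. If $\eta<1$, the supremum of $\limsup EI$ over (P,R) sequences lies between $\Phi(R)$ and $\Phi(R)/(1-\eta)$.*

*(c) There are two discrete channels with four inputs, and a reliable capacity achieving sequence, for which $\liminf EI>\Phi(R)$.*

The proofs rest on a converse valid at every block length and on a matching construction. For a channel F with output **F**, let $J_F=I(\mathbf X;\mathbf F)/n$, and put $D=J_W-J_V$.

***Lemma 1:*** *For every code there are auxiliaries $U_1,U_2$ for $P_n$ such that*

$$\varphi[U_1]\ge D,\quad H(X|Z,U_1)\le a,\qquad\qquad \varphi[U_2]\ge D,\quad I(X;Z|U_2)\ge b .$$

Proof: Take two channels F, G and set $S_i=(F_1,\dots,F_{i-1},G_{i+1},\dots,G_n)$. Since the channels are memoryless,

$$I(\mathbf X;S_i,F_i)-I(\mathbf X;S_i,G_i)=I(X_i;F_i|S_i)-I(X_i;G_i|S_i).$$

The left side telescopes, so

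$$J_F-J_G=(I_F-I_G)[U],\qquad U=(T,S_T). \tag{5}$$

For $0\le\mu\le1$, let $V^+_\mu$ deliver Z and, with probability $\mu$, also X. Let $V^-_\mu$ be V followed by an erasure of probability $\mu$. Their mutual information functions are $I_V+\mu(H-I_V)$ and $(1-\mu)I_V$.

When (5) is applied to $V_\mu^+$ and V, the observation $S_i$ contains $\mathbf Z'_i$. When it is applied to V and $V_\mu^-$, the observation $S_i$ is an erased version of $\mathbf Z'_i$. Both $H-I_V$ and $I_V$ are concave, so

$$J_{V^+_\mu}-J_V\le\mu a,\qquad J_V-J_{V^-_\mu}\ge\mu b .$$

Applying (5) to W and $V_\mu^\pm$ now gives

$$D-\mu a\le J_W-J_{V^+_\mu}\le\max_U\{\varphi[U]-\mu H(X|Z,U)\}, \tag{6}$$

$$D+\mu b\le J_W-J_{V^-_\mu}\le\max_U\{\varphi[U]+\mu I(X;Z|U)\}. \tag{7}$$

The inequalities between the outer terms also hold for $\mu>1$. At $\mu=1$, (6) says $D\le a$, so $U=X$ serves for larger $\mu$. At $\mu=1$, (7) says $D+b\le I_W(P_n)$. Since $b\le I_V(P_n)$, a constant U serves for larger $\mu$.

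The pairs $(\varphi[U],-H(X|Z,U))$ form a compact convex set. If it missed the quadrant $[D,\infty)\times[-a,\infty)$, a linear functional with nonnegative weights would separate the two strictly. By compactness the first weight could be made positive, contradicting (6). This gives $U_1$. The same argument with (7) gives $U_2$. ∎

Suppose that $\varphi[U]\ge D$. Since $J_V\le I(X;Z)$ and $J_V\le R_n$,

$$I(X;Y|U)+I(U;Z)\ge J_W,\qquad \varphi[U]\ge J_W-R_n. \tag{8}$$

Along a (P,R) sequence $J_W\to R$. Hence every limit of such auxiliaries belongs to $\mathcal A(R)\cap\mathcal B$.

***Lemma 2:*** *Let U be a finite-valued auxiliary for P.*

*(a) If $U\in\mathcal A(R)$, there is a reliable (P,R) sequence with functions $U^{(i)}$ of the message, taking values in a fixed finite set, with the following property. On average over i, the law of $(U^{(i)},X_i)$ tends to that of (U,X) in total variation, and $H(U^{(i)}|\mathbf Z'_i)\to0$. Consequently*

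$$\liminf EI\ge I(U;X),\qquad \liminf ES\ge I(U;X|Z).$$

*(b) If $U\in\mathcal B$, there is a good sequence with $\liminf h\ge H(X|U)$ and $\liminf b\ge I(X;Z|U)$.*

The proof is in Appendix A. In the converse arguments below we start from an arbitrary subsequence, refine it so that all the auxiliaries converge, and keep their names for the limits.

Proof of Proposition 1: (a) Condition (2) says that every member of $\mathcal A(I_W(P))$ is independent of X. Its necessity, even for reliable sequences, follows from Lemma 2(a).

Assume (2). By (8), the limit $U_1$ is independent of X, so

$$H(X|Z)=H(X|Z,U_1)\le\lim a=H(X|Z,U_e).$$

Thus $I(U_e;X|Z)=0$, which gives $I(U_e;Z)=I(U_e;X)\ge I(U_e;Y)$. A second use of (2) shows that $U_e$ is independent of X. By (1), $EI\to0$.

(b) Condition (3) says exactly that every member of $\mathcal B$ determines X. Indeed, under (3) the function $\varphi$ is negative except at point masses. If some q violates (3), an auxiliary which has posterior q with small probability, and otherwise reveals X, belongs to $\mathcal B$. Necessity therefore follows from Lemma 2(b).

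Assume (3). By (8), the limit $U_2$ determines X, so

$$I(X;Z|U_e)=\lim b\le I(X;Z|U_2)=0 .$$

Thus $U_e\in\mathcal B$. It therefore determines X, and $h\to0$. ∎

Proof of Proposition 2: By (1) and Lemma 1, $ES\le I(U_1;X|Z)$ and $b\le I(X;Z|U_2)$. By (8), the limits of $U_1$ and $U_2$ lie in $\mathcal A(R)\cap\mathcal B$. Lemma 2 attains both bounds. ∎

Proof of Proposition 3: (a) Appendix B shows that, for these channels, every code has an auxiliary U for $P_n$ with

$$\varphi[U]\ge D,\qquad H(X|U)=h. \tag{9}$$

Now (1), (8) and Lemma 2 apply as before.

(b) The lower bound is Lemma 2(a). For the upper bound, the limit auxiliaries satisfy

$$(1-\eta)I(U_e;X)\le I(U_e;X|Z)\le I(U_1;X|Z)\le I(U_1;X)\le\Phi(R).$$

(c) The example is constructed in Appendix C. ∎

*Remarks:*

1\. *The channels of [1].* Appendix D verifies (2) for the incremental noisiness model of [1] under the assumptions made there. It also proves the full step, from 0 to H(P), for any finite constellation over the AWGN channel, with or without fading known to the receiver. No quantization is needed.

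2\. *Symmetric channels.* A binary symmetric-output channel is a BSC with crossover probability $(1-\rho)/2$, where $\rho\in[0,1]$ is random and known to the receiver. Define

$$c(\theta)=\sum_{k\ge1}\frac{\theta^{2k}}{2k(2k-1)},\qquad d_W(\theta)=E\,c(\theta\rho_W).$$

The capacity is $C_W=d_W(1)$, and $I_W(q)=C_W-d_W(\theta)$ for $\theta=|q(0)-q(1)|$. With P uniform, (2) becomes $d_V<d_W$ on $(0,1]$, and (3) becomes $C_V-d_V>C_W-d_W$ on $[0,1)$.

Let W be a BSC. The function $y\mapsto c(\theta c^{-1}(y))$ is concave [14]. Hence, as in [11], $d_V(\theta)\le c(\theta\rho_0)$, where $c(\rho_0)=C_V$. Both $c(\theta\rho)$ and $c(\rho)-c(\theta\rho)$ increase strictly with $\rho$ in the relevant ranges of $\theta$. So *every good BSC code has vanishing EI over every symmetric channel of smaller capacity, and complete EI over every one of larger capacity.*

No other symmetric W has this property. If $\rho_W$ is not constant, strict convexity of $c(\sqrt{\cdot}\,)$ gives a $\rho$ with $\rho^2>E\rho_W^2$ and $c(\rho)<C_W$. The BSC with this parameter violates (2) at small $\theta$.

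For example, let W be the BEC with erasure probability 1/2, and let V be a BSC with crossover probability $p<1/2$. The series shows that (2) holds exactly when $(1-2p)^2\le1/2$. Thus some reliable capacity achieving codes have positive EI for each $p<0.1464\ldots$, although the capacity of V falls below the rate already at $p\approx0.110$.

3\. *Finite length.* Let W and V be symmetric, satisfy the hypothesis of Proposition 3(a), and have $d_V<d_W$ on $(0,1]$. By (8) and (9), $C_W-J_W\ge E(d_W-d_V)(\theta)$ and $EI\le Ec(\theta)$, where $\theta$ is the bias of the posterior given U. So, whenever K below is finite, every code of every length satisfies

$$EI\le K\Big(C_W-\frac1nI(\mathbf X;\mathbf Y)\Big),\qquad K=\sup_{0<\theta\le1}\frac{c(\theta)}{d_W(\theta)-d_V(\theta)}. \tag{10}$$

The constant is optimal: apply Lemma 2(a) with U a BSC observation of X of bias $\theta$, and $R=C_W-d_W(\theta)+d_V(\theta)$. For two BSCs with $p<p'<1/2$, the series gives

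$$K\le \frac{2\ln2}{(1-2p)^2-(1-2p')^2}.$$

## IV Conclusions

Conditions (2) and (3) decide, for any two memoryless channels with finite input, whether all good codes have vanishing or complete EI. A comparison of capacities does not decide this. Superposition codes maximize the supplementary information for every pair of channels and every rate. They also maximize the EI in the cases of Proposition 3(a), but single-letter superposition does not do so in general.

Two cases are not settled here. Outside Proposition 3(a), we have only bounds on the largest EI when it is positive. Also, if Proposition 1(b) is restricted to reliable sequences, (3) remains sufficient and its non-strict form remains necessary (Appendix A), but ties are not decided.

## Appendix A, Superposition codes

Proof of Lemma 2: Draw $L_1$ cloud words independently from $P_U^{\otimes n}$. For each cloud draw $L_2$ codewords independently through $P_{X|U}$. The message selects a cloud and one of its codewords. Let $U^{(i)}$ be the i-th symbol of the selected cloud word. Below, $L_1$ and $L_2$ are rounded up to integers.

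We use the random coding theorem, with errors averaged over the codebook. The cloud is decodable from **Y** if its rate is below I(U;Y). It is decodable from the n−1 symbols $\mathbf Z'_i$ if its rate is below I(U;Z). Given the cloud, the codeword is decodable from **Y** if $L_2=1$ or its rate is below $I(X;Y|U)$.

(a) Put $m=\min\{I(U;Y),I(U;Z)\}$. The assumptions give $R\le m+I(X;Y|U)$.

Suppose first that $m>0$. Take a cloud rate in $(0,m)$ and an admissible second rate, with sum within $\varepsilon$ of R. The three error probabilities vanish, uniformly in i. The law of $(U^{(i)},X_i)$ is an average of $L_1$ independent random laws with mean $P_{UX}$, so its expected distance from $P_{UX}$ also vanishes.

Choose codebooks for which the sum of these quantities, averaged over i, tends to zero. By Fano's inequality the average of $H(U^{(i)}|\mathbf Z'_i)$ vanishes. Letting $\varepsilon\to0$ slowly with n gives the required sequence.

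If $m=0$, modify the pair (U,X) as follows. With probability $\varepsilon$, let X be uniform on the whole alphabet and let U be a flagged copy of X. Both channels have positive capacity, so the new m is positive. All the information quantities tend to their original values as $\varepsilon\to0$, and the same diagonal choice applies.

The two consequences follow from

$$I(X_i;\mathbf Z'_i)\ge I(X_i;U^{(i)})-H(U^{(i)}|\mathbf Z'_i),$$

$$I(X_i;\mathbf Z'_i|Z_i)\ge I(X_i;U^{(i)}|Z_i)-H(U^{(i)}|\mathbf Z'_i).$$

(b) Take $L_1=\lceil e^{n(I(U;Y)-\varepsilon)}\rceil$. Let each cloud contain $\lceil e^{2n\varepsilon}\rceil$ groups of $\lceil e^{n(I(X;Y|U)-\varepsilon)}\rceil$ codewords. The limiting rate is within $2\varepsilon$ of $I_W(P)$. Given the group index, M is decodable from **Y**, so $H(M|\mathbf Y)/n\le2\varepsilon+o(1)$. Also $P_n\to P$, by the law of large numbers over positions. Both statements hold with probability tending to one over the codebook.

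The soft covering lemma [15] states the following. Draw L words independently from an input law with information density $\imath$ and output law Q. Let $\hat Q$ be the output law when one of these words is sent uniformly at random. Then, for every $\tau$,

$$E\|\hat Q-Q\|_1\le2\Pr(\imath>\tau)+\sqrt{e^\tau/L}.$$

Apply this, given the cloud word, to the channel $\mathbf X\to(X_i,\mathbf Z'_i)$, with $\tau=n(I(X;Z|U)+\varepsilon/2)$. We have $\imath/n\to I(X;Z|U)$ in probability. Since $U\in\mathcal B$, we also have $L_2\ge e^{n(I(X;Z|U)+\varepsilon)}$. So the bound, averaged over the cloud word, vanishes uniformly in i.

Under Q, the symbol $X_i$ is independent of $\mathbf Z'_i$ and has law $P_{X|U}(\cdot|U^{(i)})$. The posterior of $X_i$ given the cloud and $\mathbf Z'_i$ therefore approaches this law in mean. Since H and $I_V$ are concave, dropping the cloud from the conditioning can only increase their averages. Hence $h\ge H(X|U)-o(1)$ and $b\ge I(X;Z|U)-o(1)$ with probability tending to one. Fix such codebooks and let $\varepsilon\to0$ slowly. ∎

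If $\varphi[U]>0$, one group per cloud suffices for small $\varepsilon$, and the sequence is then reliable.

## Appendix B, Proof of (9)

*1. Less noisy channels.* Let U be given by (5) for W and V, so that $\varphi[U]=D$.

Suppose that W is less noisy than V. For $j\ne i$, replacing $Z_j$ by $Y_j$ cannot decrease the information about $X_i$, conditionally on the observations at the other positions. Hence $H(X|U)\le h$. Time sharing with a constant raises $H(X|U)$ to h. It does not decrease $\varphi[U]$, because $\varphi$ is concave.

If V is less noisy than W, then $H(X|U)\ge h$ and $\varphi\le0$. We time share with $U=X$ instead.

*2. V is an erasure channel, with $I_V=\alpha H$.* Define

$$\Gamma(x)=\max\{I_W[U]:H[U]=x\},\qquad 0\le x\le H(P_n).$$

This function is concave, satisfies $0\le\Gamma(x)\le x$, and is largest at the right endpoint. So it has a supporting line at h with slope $s\in[0,1]$.

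Let F be the erasure channel with $I_F=sH$. By (5),

$$J_W-J_F\le\Gamma(h)-sh,\qquad J_F-J_V\le(s-\alpha)h .$$

The second bound holds because the auxiliary in (5) has $H[U]\le h$ when $s\ge\alpha$, and $H[U]\ge h$ when $s\le\alpha$. Adding gives $D\le\Gamma(h)-\alpha h$, which is (9).

*3. W is an erasure channel, with $I_W=\alpha H$.* The function

$$\gamma(x)=\min\{I_V[U]:H[U]=x\}$$

is convex and smallest at 0, while $x-\gamma(x)$ is largest at the right endpoint. So it too has a supporting line at h with slope $s\in[0,1]$. Put $g=I_V-sH$ and $m=\gamma(h)-sh$. Then $g[U]\ge m$ for all U.

If $s<\alpha$, let $t=(1-\alpha)/(1-s)$ and $F=V^+_{1-t}$. Otherwise let $t=\alpha/s$ and $F=V^-_{1-t}$. In both cases $0\le t\le1$ and $I_F=\alpha H+tg$. By (5), with the same comparison of $H[U]$ and h as above,

$$J_W-J_F\le-tm,\qquad J_F-J_V\le(\alpha-s)h-(1-t)m .$$

Adding gives $D\le\alpha h-\gamma(h)$, which is (9). ∎

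## Appendix C, Proof of Proposition 3(c)

We find binary channels which satisfy $\varphi\le\kappa H$, although repeating a bit twice gives $D>\kappa h$. We then place such repetitions inside a capacity achieving code.

*1. Two binary channels.* Let

$$\Lambda(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y,\qquad N(x,y)=(x\,\partial_x\Lambda,\;y\,\partial_y\Lambda).$$

Both are homogeneous of degree one, and $\Lambda$ is the sum of the components of N. A channel which erases 0 and 1 with probabilities u and v, and is otherwise noiseless, has equivocation $\Lambda(uq_0,vq_1)$.

Put $k=\ln2-1/2$, $\varepsilon=e^{-6}$ and $\nu=(\nu_0,\nu_1)=N(1,\varepsilon)$. Then $1/6<k<1/2$ and $\nu_1>6\nu_0>0$. The Jacobian of N at (1,1) has diagonal entries k and off-diagonal entries 1/2, so it is invertible. For small $\lambda>0$ there is therefore a $w=(w_0,w_1)$ with

$$N(w)=N(1,1)-\lambda\nu,\qquad w=(1,1)+\lambda r+O(\lambda^2), \tag{11}$$

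where

$$r=(r_0,r_1)=\frac{(k\nu_0-\nu_1/2,\;k\nu_1-\nu_0/2)}{1/4-k^2}.$$

Since $k\nu_1>\nu_0$,

$$r_1>0,\qquad \nu\cdot r=\frac{k(\nu_0^2+\nu_1^2)-\nu_0\nu_1}{1/4-k^2}>0. \tag{12}$$

Let V have erasure probabilities $(\varepsilon/2,1/2)$, and let W have $(\varepsilon w_0/2,w_1/2)$. With $\kappa=\lambda\varepsilon/2$, we have, for unnormalized q as well,

$$\varphi(q)=\tfrac12\Lambda(\varepsilon q_0,q_1)-\tfrac12\Lambda(\varepsilon w_0q_0,w_1q_1),\qquad \psi:=\kappa\Lambda-\varphi .$$

By (11), $\psi$ and its gradient vanish at $q=(1,\varepsilon)$.

*2. Proof that $\psi\ge0$.* The function $f(p)=\psi(1-p,p)$ vanishes at 0 and 1, and has a double zero at $p^*=\varepsilon/(1+\varepsilon)$. Differentiation gives

$$p(1-p)f''(p)=-\kappa+\frac{\varepsilon/2}{\varepsilon(1-p)+p}-\frac{\varepsilon w_0w_1/2}{\varepsilon w_0(1-p)+w_1p},$$

which has at most two zeros. By Rolle's theorem, a further zero of f, or a sign change at $p^*$, would give it three. Thus f has constant sign. As $p\to0$,

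$$f(p)\sim\big(\kappa+(w_1-1)/2\big)\,p\ln(1/p),$$

which is positive by (12). So $\varphi\le\kappa\Lambda$.

*3. A repeated bit.* Send twice a bit B whose law is proportional to $(1,\varepsilon^2)$. An erasure by V leaves a posterior proportional to $(1,\varepsilon)$. Regarding one output as an auxiliary for B, we get $\psi[Z]=0$.

An erasure by W leaves a posterior proportional to $(w_0,\varepsilon w_1)$. This is within $O(\lambda)$ of the double zero, near which the second derivatives of $\psi$ are $O(\lambda)$. Hence $\psi[Y]=O(\lambda^3)$. Also

$$H(B|Y)-H(B|Z)=\frac{\varepsilon\,[\Lambda(w_0,\varepsilon w_1)-\Lambda(1,\varepsilon)]}{2(1+\varepsilon^2)}=\frac{\varepsilon\lambda\,\nu\cdot r}{2(1+\varepsilon^2)}+O(\lambda^2). \tag{13}$$

By (12), $\kappa$ times this difference is positive and of order $\lambda^2$. So (5) gives, for small $\lambda$,

$$\begin{aligned}\Delta&:=I(B;Y_1,Y_2)-I(B;Z_1,Z_2)=\varphi[Z]+\varphi[Y]\\&=\kappa H(B|Z)+\kappa H(B|Y)-\psi[Y]>2\kappa H(B|Z).\end{aligned} \tag{14}$$

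By (13), $\varphi$ is negative at the law of B, whereas it is positive at $p^*$. The second derivative of $\varphi(1-p,p)$ has at most one zero, so $\varphi$ has only one zero in (0,1). Thus $\varphi>0$ for $p^*\le p<1$. The capacity achieving input of W lies in this range, because $C_W\ge0.4\ln2>\Lambda(1-p^*,p^*)$.

*4. The code.* Add the inputs 2 and 3, with new output symbols. On these inputs let W be a BEC with erasure probability 1/2, and let V be a BEC with erasure probability $1/2-\beta$. For the enlarged channels, $I_W-I_V$ equals

$$\tilde\varphi(q)=\varphi(q_0,q_1)-\beta\Lambda(q_2,q_3)\le\kappa H(q).$$

The capacity achieving law P of the enlarged W uses the optimal input within each half. It weights the halves in proportion to the exponentials of their capacities, so each weight is at least 1/3. In particular, P has full support and does not depend on $\beta$. Since $0<\varphi(P_0,P_1)=O(\lambda)$, we can fix a small $\lambda$ and choose $\beta\in(0,1/2)$ so that $\tilde\varphi(P)$ is positive and as small as we please.

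Let $R=I_W(P)$. Every $U\in\mathcal A(R)$ satisfies $\tilde\varphi(P)\le\tilde\varphi[U]\le\kappa H(X|U)$. Hence

$$\Phi(R)\le H(P)-\tilde\varphi(P)/\kappa. \tag{15}$$

Arrange that $\theta=2\tilde\varphi(P)/\Delta\le\min_xP(x)^2$. Define an auxiliary U for the pair $(X_1,X_2)\sim P\otimes P$ as follows. With probability $\theta$ it takes a special value, under which the pair has the law of (B,B). Otherwise it reveals the pair. Then

$$I(U;Y_1,Y_2)-I(U;Z_1,Z_2)=2\tilde\varphi(P)-\theta\Delta=0 .$$

Lemma 2(a), applied to the two-fold channels, gives a reliable capacity achieving sequence whose average of $H(X_i)$ tends to H(P). The extrinsic observation of each symbol recovers U, up to vanishing entropy, and contains the output of the other symbol of its pair. By (14),

$$\limsup h\le\theta H(B|Z)<\tilde\varphi(P)/\kappa .$$

Together with (15), this gives $\liminf EI>\Phi(R)$. ∎

## Appendix D, Degraded families

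Suppose that $X-Y-Z$ is a Markov chain. Then $I(U;Y)=I(U;Z)$ exactly when every $\Pr(U=u|Y)$ is almost surely a function of Z. Any real function of X can be rescaled to the form $\Pr(U=1|X)$. Hence (2) is equivalent to the statement

$$E[f(X)|Y]\text{ is a function of }Z\ \Longrightarrow\ f\text{ is constant on the support of }P. \tag{16}$$

If the laws $W(\cdot|x)$ are linearly independent, which is the "sufficient transparency" of [1], it is enough to show that $E[f(X)|Y]$ is constant.

*1. Incremental noisiness.* In this model Y and Z are the states of a finite continuous-time Markov chain at an earlier and a later time. Any two values of Y of positive probability are assumed to be joined by a path of positive transition rates through such values.

Suppose that $g(Y)=g'(Z)$ almost surely. The chain may stay where it is, so $g=g'$ on the support of Y. It may also cross any edge, so g is constant along paths. With sufficient transparency, (16) follows.

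*2. Gaussian noise and fading.* Let $Y=(G,GX+N)$ and $Z=(G,GX+N+N')$. Here X ranges over a finite real or complex constellation, G is nonzero with positive probability, and N, N′ are nondegenerate Gaussian noises. All four are independent.

Given G, the two noisy signals have an everywhere positive joint density. A common function of Y and Z is therefore a function of G alone. If $E[f(X)|Y]$ is such a function, it equals $Ef(X)$, since G is independent of X. Distinct translates of a Gaussian density are linearly independent, so (16) holds.

If V is instead the channel with less noise, exchange Y and Z. Equality $I_V(q)=I_W(q)$ would make the posterior of X a common function of the two outputs. The same argument then forces q to be a point mass. This proves (3).

Finally, a good sequence satisfies $J_W\le I(X;Y|T)\le I_W(P_n)$, so $I(T;Y)\to0$. By linear independence, every limit of the auxiliary T is independent of X. The average of $H(X_i)$ thus tends to H(P), which is the height of the step.
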